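\documentclass[prd,aps,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\Arad}{\mathcal{A}_{\mathrm{rad}}}
\newcommand{\Agrav}{\mathcal{A}_{\mathrm{grav}}}
\newcommand{\Amax}{\mathcal{A}_{\mathrm{max}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\,\bar\otimes\,}
\begin{document}

\title{Holography of Information in the CGHS Model with a Quantum Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holography of Information (HoI) has been established for the CGHS model on the assumption that the black hole evaporates completely. We remove this assumption and allow the end of future null infinity to be a quantum observable. Any neighbourhood of the past corner still determines the state on the whole right boundary. Where a horizon forms, we prove that its algebra is $B(L^2(\R))\vt\mathcal R$. The first factor is generated by the mass and the horizon time, and $\mathcal R$ is the radiation dressed to the horizon. If the mass is bounded below, this sector is absent, so completeness of the boundary becomes a theorem. Adding the remaining charge in the asymptotic dilaton brings the Hawking partners into the algebra. In an exact quantization we compute all these algebras. They contain a noncommutative algebra of the infalling matter, and we identify precisely what they miss. Fields at large but finite radius near the same corner recover the full state.
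\end{abstract}
\maketitle

\section{Introduction}

Hawking's argument for information loss \cite{Hawking} concerns an observer at infinity. This observer collects the outgoing radiation, while its partners and the collapsed matter stay behind a horizon. Whether the Page curve \cite{Page} returns to zero depends on the dynamics, and also on which operators the observer may use.

The island formula \cite{Penington,AEMM} computes an entropy of the radiation, which first grows and later decreases. Holography of Information (HoI) \cite{Laddha} also gives the observer the gravitational charges. Since the mass generates time translations, later observables can be built from earlier ones \cite{Marolf}, and the entropy stays constant.

Dar, Kajuri and Panigrahi \cite{DKP} recently established HoI for the CGHS model \cite{CGHS}. They assume complete evaporation, a factorized Hilbert space and irreducible radiative algebras. They find that the algebra near the past corner of the right boundary $\scri^+_R$ consists of all right-moving operators and the functions of the left-moving energy. The infalling matter thus enters only through one classical variable, and the full state requires a second corner on the left boundary. They also give a conditional extension to a horizon at a fixed position, in which the Hawking partners stay inaccessible.

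For higher dimensions, Chen, Penington, Satishchandran and Tabor \cite{CPST} have since constructed the algebras of cuts of null infinity for perturbations of Minkowski space and of stationary black holes. At the past corner they obtain type $\mathrm I_\infty$ without a black hole, and a type $\mathrm{II}_\infty$ exterior algebra with one (see also \cite{Witten,KLS}).

When a black hole forms by collapse, the position of its horizon depends on the infalling state. It is an operator, and the mass does not commute with it. Our first aim is to prove HoI in this situation. Our second is to find how much lies in the corner algebra when all the asymptotic data are used, a question left open in \cite{DKP}.

We begin by deriving the form of the corner algebra for an arbitrary quantum endpoint of $\scri^+_R$ (Result~1). We assume neither evaporation, nor positivity, nor factorization, nor irreducibility. Positivity of the mass then implies the completeness that was assumed in \cite{DKP} (Result~2). We also show that the hypotheses of the fixed-horizon extension in \cite{DKP} cannot all hold (Result~3).

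Next we observe that the asymptotic dilaton contains one more charge. With it, the corner algebra contains the modes behind the horizon. If this charge is positive, the late Hawking pairs decouple exponentially fast from everything that commutes with the corner algebra (Result~4).

Finally we realize the assumptions in a quantization that involves no expansion in the gravitational coupling. There the type $\mathrm{II}_\infty$ algebra is the smallest member of a chain
\begin{equation}
\mathrm{II}_\infty\ \subset\ \mathrm{III}_1\ \subset\ \mathrm I_\infty\ \subset\ B(\mathcal H),
\label{chain}
\end{equation}
all of whose members are available at one corner (Results~5 and~6). From the second member onwards, noncommuting observables of the infalling matter are reconstructed exactly.

Several ideas we use are older. The shift of outgoing rays by the ingoing Kruskal momentum, and the resulting failure of ingoing and outgoing fields to commute, are central to \cite{SVV}; an algebraic treatment is given in \cite{PT}. For a single quantum shell in the CGHS model, Ref.~\cite{EGS} found that the radiation at $\scri^+_R$ depends only on that momentum, and that measurements at finite radius reveal more. The conflict between a sharp time observable and positive energy is Pauli's, and was strengthened in \cite{UW}. Positive generators that carry operators across a horizon appear in \cite{Borchers,LL}. Including finite-radius fields in the algebra of a cut follows \cite{CPST}. Our contribution is the determination of the boundary algebras that result from these mechanisms.

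Section~\ref{sec:model} recalls the model and Sec.~\ref{sec:charges} lists its corner charges. Section~\ref{sec:hoi} contains the general results. Section~\ref{sec:exact} treats the exact quantization, and Sec.~\ref{sec:concl} concludes. The estimate used in Result~4 is proved in the appendix.

\section{CGHS Model and the End of Null Infinity}
\label{sec:model}

We use the conventions and the gauge of \cite{DKP}. The action is
\begin{equation}
S=\frac12\int d^2x\sqrt{-g}\Big[e^{-2\phi}\big(R+4(\nabla\phi)^2+4\lambda^2\big)-\frac12(\nabla f)^2\Big].
\end{equation}
The fiducial null coordinates $u,v$ are related to Kruskal coordinates by $\lambda y^+=e^{\lambda v}$ and $\lambda y^-=-e^{-\lambda u}$. The scalar is a sum $f^+(y^+)+f^-(y^-)$ of an infalling left-mover and an outgoing right-mover. Write $T_\pm=\frac12(df^\pm/dy^\pm)^2$ and $\Phi=e^{-2\phi}$. The metric is $ds^2=-\Phi^{-1}dy^+dy^-$, with
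\begin{equation}
\Phi=-\lambda^2y^+y^--\int_{-\infty}^{y^+}dy\,(y^+-y)T_+(y)-\int_{y^-}^{\infty}dy\,(y-y^-)T_-(y).
\label{Phi}
\end{equation}
The collapse sector of \cite{DKP} has $T_+$ supported in $y^+>0$ and $T_-$ in $y^-<0$. The formula also makes sense for data on the whole Kruskal lines. As in \cite{DKP}, the symplectic form is that of the free scalar.

We will need the two Kruskal momenta and the total charge,
\begin{equation}
P_L=\int dy\,T_+,\qquad P_R=\int dy\,T_-,\qquad H=\lambda\int dy\,y\,(T_+-T_-).
\end{equation}
The last is the total Hamiltonian $H_{\rm tot}$ of \cite{DKP}, and we call it the mass. As $y^+\to\infty$, Eq.~\eqref{Phi} gives $\Phi=-y^+A_R+F_R+o(1)$, where
\begin{align}
A_R&=\lambda^2y^-+P_L,\label{AR}\\
F_R&=\frac H\lambda+y^-P_R-\int_{-\infty}^{y^-}dy\,(y^--y)T_-(y).\label{FR}
\end{align}

An outgoing ray belongs to the asymptotic region when $A_R<0$. The physical boundary is therefore $u<u_H$, where
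\begin{equation}
P_L=\lambda e^{-\lambda u_H}.
\label{uH}
\end{equation}
We call $u_H$ the horizon time. The physical retarded time $\tau$ is given by $e^{-\lambda\tau}=e^{-\lambda u}-e^{-\lambda u_H}$. A Kruskal coordinate adapted to the horizon is
\begin{equation}
\eta=e^{\lambda u_H}y^-+\lambda^{-1}.
\label{eta}
\end{equation}
On the physical boundary $\eta=-\lambda^{-1}e^{-\lambda(\tau-u_H)}<0$. Rays behind the horizon have $\eta>0$.

\section{Corner Charges of the CGHS Model}
\label{sec:charges}

The asymptotic data on a segment $(-\infty,u)$ of $\scri^+_R$ are the radiation $df^-/dy^-$ and the coefficients $A_R,F_R$. By \eqref{AR} and \eqref{FR}, they are equivalent to the radiation on that segment together with exactly three constants, $P_L$, $H$ and $P_R$. When a horizon forms we may trade these for
\begin{equation}
u_H,\qquad H,\qquad \Pi=P_LP_R/\lambda .
\end{equation}
The cut charge of \cite{DKP} is
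\begin{equation}
Q_B=\lambda(F_R-y^-F_R')=H+\lambda\int_{-\infty}^{y^-}dy\,y\,T_-(y).
\end{equation}
Given the earlier radiation, it carries the same information as $H$. The charge $\Pi$ also has a geometric meaning. Near the corner,
\begin{equation}
\Phi\simeq-\lambda^2\Big(y^+-\frac{P_R}{\lambda^2}\Big)\Big(y^-+\frac{P_L}{\lambda^2}\Big)+\frac{H-\Pi}{\lambda},
\end{equation}
which is the static solution with mass parameter $H-\Pi$.

The flow of $H$ advances the arguments $u$ and $v$ of the fields by $s$. It therefore acts on the charges by
\begin{equation}
P_L\to e^{\lambda s}P_L,\qquad P_R\to e^{-\lambda s}P_R,\qquad u_H\to u_H-s .
\label{flow}
\end{equation}
In particular, the mass moves the horizon. The charge $\Pi$ commutes with $H$ and with $u_H$. It translates $f^-$ in $y^-$ at the rate $P_L/\lambda$, and hence in $\eta$ at unit rate.

The availability of $\Pi$ depends on the gauge. Like \cite{DKP}, we treat the fiducial coordinates in \eqref{Phi} as given. In the gauge of \cite{KRV}, the origin of $y^+$ is instead fixed at right spatial infinity, which removes the term $y^-P_R$ from \eqref{FR}. We will accordingly keep the algebra without $\Pi$ separate from the algebra with it.

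\section{Holography of Information without Complete Evaporation}
\label{sec:hoi}

We now pass to a quantum theory on a separable Hilbert space $\mathcal H$. All algebras are von Neumann algebras, and $\vee$ denotes the algebra generated. Let $\Theta(u)$ be the projection onto the states in which the boundary extends beyond $u$. A radiative field placed just before $u$ is defined on these states, so $\Theta(u)$ is the unit of the algebra that this field generates.

\begin{assumption}\label{a1}
The radiation before $u$ generates an algebra $\Arad(u)$, increasing with $u$. Put $\Arad=\bigvee_u\Arad(u)$. The projections $\Theta(u)\in\Arad(u)$ commute with $\Arad$, decrease with $u$, and tend strongly to $1$ as $u\to-\infty$.
\end{assumption}

\begin{assumption}\label{a2}
The mass $H$ is self-adjoint, and $U(s)=e^{isH}$ satisfies
\begin{equation}
U(s)\Arad(u)U(-s)=\Arad(u+s),\qquad U(s)\Theta(u)U(-s)=\Theta(u+s).
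\end{equation}
\end{assumption}

These are the quantum forms of \eqref{uH} and \eqref{flow}. The complete boundary of \cite{DKP} is the special case $\Theta(u)=1$. We define
\begin{equation}
\Agrav(u)=\Arad(u)\vee\{H\}'',\qquad \Agrav=\Arad\vee\{H\}'',\qquad Z=\lim_{u\to\infty}\Theta(u).
\end{equation}
The boundary is complete in fiducial time on $Z\mathcal H$. We call $(1-Z)\mathcal H$ the horizon sector.

\subsection{The Corner Algebra}

\textbf{Result 1 (HoI with a quantum endpoint):} Under Assumptions~\ref{a1} and~\ref{a2}, $\Agrav(u)=\Agrav$ for every $u$, and $Z$ is central in this algebra. If $Z\neq1$, the horizon sector factorizes as $L^2(\R,dx)\otimes\mathcal K$, with $\Theta(u)$ the indicator of $x>u$ and $(U(s)\psi)(x)=\psi(x-s)$. There is an algebra $\mathcal R$ on $\mathcal K$ such that, on this sector,
\begin{equation}
\Arad=L^\infty(\R)\vt\mathcal R,\qquad
\boxed{\Agrav(u)=B(L^2(\R))\vt\mathcal R .}
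\label{main}
\end{equation}

\begin{proof}
The algebra $\Agrav(u)$ contains every $U(s)$, and hence every $\Arad(u+s)$. This is the first claim. The projection $Z$ is central in $\Arad$ and commutes with $U(s)$, so it is central in $\Agrav$.

Restrict to the horizon sector. The family $1-\Theta(u)$ increases from $0$ to $1$ and is strongly continuous by covariance. It is the spectral family of a self-adjoint operator $\hat u_H$, and $U(s)\hat u_HU(-s)=\hat u_H-s$. The groups $U(s)$ and $e^{it\hat u_H}$ thus satisfy the Weyl relations. The Stone--von Neumann theorem gives the stated factorization, with $\hat u_H=x$.

The centre of $\Arad$ contains $L^\infty(\R)\otimes1$. Each $X\in\Arad$ is therefore multiplication by a bounded measurable function $X(x)\in B(\mathcal K)$. For continuous $\varphi$ of compact support, put
\begin{equation}
X[\varphi]=\int dx\,\varphi(x)X(x),
\label{slice}
\end{equation}
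and let $\mathcal R$ be generated by these operators. An element of $\mathcal R'$ commutes with $X(x)$ for almost every $x$. Hence $X$ commutes with $L^\infty(\R)\vt\mathcal R'$, whose commutant is $L^\infty(\R)\vt\mathcal R$ \cite{TakBook}. This proves $\Arad\subset L^\infty(\R)\vt\mathcal R$.

For the converse, consider
\begin{equation}
X_n=\int_{-n}^nds\,U(s)\,\varphi(\hat u_H)X\,U(-s)\in\Arad .
\end{equation}
Its value at $x$ is $\int_{-n}^nds\,\varphi(x-s)X(x-s)$. This is bounded by $\|\varphi\|_1\|X\|$, and it equals $X[\varphi]$ on any given bounded set of $x$ once $n$ is large. So $X_n\to1\otimes X[\varphi]$ strongly, and $1\otimes\mathcal R\subset\Arad$. The first equation in \eqref{main} follows. Multiplications and shifts generate $B(L^2(\R))$, which gives the second.
\end{proof}

The algebra $\mathcal R$ is the part of $\Arad$ that is invariant under time translations. It describes the radiation with its time measured from $u_H$.

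\textbf{Result 2 (positive mass implies a complete boundary):} If in addition $H$ is bounded below, then $\Theta(u)=1$ for all $u$.

\begin{proof}
On a nonzero horizon sector $H=i\partial_x$, whose spectrum is $\R$. Hence $Z=1$, and $\Theta(u)\geq Z$.
\end{proof}

This is Pauli's argument applied to the end of null infinity. It excludes an endpoint described by projections. Unsharp descriptions of the endpoint fall outside Assumption~\ref{a1}.

\subsection{Recovery of the Modes behind the Horizon}

For real test functions on a line we write
\begin{equation}
g_s(\xi)=g(\xi-s),\qquad \sigma(g,h)=\int d\xi\,gh',\qquad
\|g\|_*^2=\int_0^\infty\frac{dk}{2\pi}\,k\,|\hat g(k)|^2 ,
\end{equation}
where $\hat g(k)=\int d\xi\,e^{ik\xi}g(\xi)$. The unitary Weyl operators $w(g)$ of the current $J=\partial_\xi f$ obey
\begin{equation}
w(g)w(h)=e^{-i\sigma(g,h)/2}w(g+h)
\label{weyl}
\end{equation}
for any choice of the coordinate $\xi$. We denote their Fock representation by $w_0$. It acts irreducibly on a space $\mathcal F$ with vacuum $\Omega$, and the vacuum state is $\omega_0(w_0(g))=e^{-\|g\|_*^2/2}$.

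We use two standard facts about this representation \cite{GF}. The algebra of a bounded interval or a half-line is a type $\mathrm{III}_1$ factor. The vacuum modular group of a half-line is the group of dilations about its endpoint, with parameter rescaled by $2\pi$.

\begin{lemma}\label{ext}
Let $w(g)$ obey \eqref{weyl} for $g\in C_c^\infty((-\infty,c))$. Let $G$ be self-adjoint, with $e^{isG}w(g)e^{-isG}=w(g_s)$ whenever both functions are supported in $(-\infty,c)$. Then $w$ has a unique extension to $C_c^\infty(\R)$ that is covariant for all $s$. The extension obeys \eqref{weyl} and lies in the algebra generated by $G$ and the original operators.
\end{lemma}

\begin{proof}
Covariance forces $w(g)=e^{isG}w(g_{-s})e^{-isG}$, where $s$ is so large that $g_{-s}$ is supported in $(-\infty,c)$. By hypothesis this does not depend on $s$, so it defines a covariant extension. Any two test functions can be treated with the same $s$. Since $\sigma$ is translation invariant, \eqref{weyl} follows.
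\end{proof}

We first apply the lemma to a horizon at a fixed position $c$, as in Sec.~IV\,C of \cite{DKP}. There the mass is assumed to translate the radiation within $(-\infty,c)$. The corner algebra is found to be $B(\mathcal H_{<c})\vt\mathcal C$, where the first factor is generated by the accessible radiation and $\mathcal C$ is abelian.

\textbf{Result 3 (a fixed horizon cannot hide the later modes):} Suppose an algebra contains the radiation on $(-\infty,c)$ and a unitary group that translates it within this range. Then the commutant of the radiation inside that algebra is noncommutative. In particular, the algebra is not $B(\mathcal H_{<c})\vt\mathcal C$.

\begin{proof}
By Lemma~\ref{ext}, the algebra contains $w(g)$ for $g$ supported in $(c,\infty)$. Such an operator commutes with every accessible field, because a common translation to the past makes both accessible and keeps their supports disjoint. Two such operators with $\sigma(g,h)=\pi$ anticommute. In $B(\mathcal H_{<c})\vt\mathcal C$, the commutant of the first factor is the abelian algebra $\mathcal C$.
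\end{proof}

Result~1 avoids this contradiction because $H$ moves the horizon together with the radiation. The charge $\Pi$, however, leaves the horizon in place. Since it commutes with $\hat u_H$ and $H$, it acts on $\mathcal K$ alone.

\begin{assumption}\label{a3}
The algebra $\mathcal R$ is generated by Weyl operators $w(g)$ supported in $\eta<0$. The charge $\Pi$ is a self-adjoint operator on $\mathcal K$ and translates them in $\eta$ within this range.
\end{assumption}

\begin{assumption}\label{a4}
$\Pi\geq0$, and $w(tg)=e^{itJ(g)}$ with $J(g)$ self-adjoint. There is a dense subspace $\mathcal D$, invariant under $e^{is\Pi}$, in the domains of $\Pi$ and of all $J(g)$. For $\psi\in\mathcal D$, the map $g\mapsto J(g)\psi$ is linear and continuous, and $\langle\psi,J(g_s)\psi\rangle\to0$ as $s\to-\infty$.
\end{assumption}

Positivity of $\Pi$ is the averaged null energy condition on the Kruskal lines. The rest of Assumption~\ref{a4} says that the current is an operator-valued distribution whose mean vanishes in the far past. Neither assumption refers to the region behind the horizon.

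We set $\Pi=0$ on $Z\mathcal H$ and define
\begin{equation}
\Amax(u)=\Agrav(u)\vee\{\Pi\}''.
\end{equation}
On the horizon sector, its generators exhaust the asymptotic data listed in Sec.~\ref{sec:charges}. Let $E_p$ be the spectral projection of $\Pi$ for $[0,p]$.

\textbf{Result 4 (the Hawking partners lie in the corner algebra):}

(a) Under Assumptions~\ref{a1}--\ref{a3}, the radiation extends to the whole $\eta$ line. If $\mathcal M$ is the algebra of the extended field, then on the horizon sector, for every $u$,
\begin{equation}
\Amax(u)=B(L^2(\R))\vt\mathcal B,\qquad \mathcal B=\mathcal M\vee\{\Pi\}''.
\end{equation}

(b) Add Assumption~\ref{a4}, and let $\mathcal M(\ell)$ be the algebra of the interval $-\ell<\eta<\ell$. Then $\omega_0$ defines a normal state on $\mathcal M(\ell)$. For every finite sum $X=\sum_iA_iY_i$ with $A_i\in\mathcal M(\ell)$ and $Y_i\in\mathcal B'$,
\begin{equation}
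\Big\|E_p\Big(X-\sum_i\omega_0(A_i)Y_i\Big)E_p\Big\|\leq14\,p\ell\,\|X\|
\qquad\text{if }p\ell\leq\tfrac1{20}.
\label{decouple}
\end{equation}
The power of $p\ell$ is optimal.

(c) Under the same assumptions, the closed span of $\mathcal M\ker\Pi$ is isomorphic to $\mathcal F\otimes\ker\Pi$, and $\mathcal B$ acts on it as $B(\mathcal F)\otimes1$.

\begin{proof}
Part (a) is Result~1 together with Lemma~\ref{ext} for $G=\Pi$. Part (b) is proved in the appendix. For (c), Eq.~\eqref{normal} with $p=0$ gives $E_0w(g)E_0=e^{-\|g\|_*^2/2}E_0$. By \eqref{weyl}, the map $w_0(g)\Omega\otimes\kappa\mapsto w(g)\kappa$ then preserves inner products for $\kappa\in\ker\Pi$. It intertwines $w_0(g)\otimes1$ with $w(g)$, and the Fock translations with $e^{is\Pi}$. Irreducibility of $w_0$ completes the proof.
\end{proof}

\subsection{Implications}

\begin{itemize}
\item \emph{Page curve.} Neither $\Agrav(u)$ nor $\Amax(u)$ depends on $u$. The restricted state, and any entropy assigned to it by a fixed convention, is therefore constant. This includes superpositions of different horizon times.

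\item \emph{Hawking pairs.} The radiation emitted after $\tau=u_H+t$ occupies $-\ell<\eta<0$, with $\ell=\lambda^{-1}e^{-\lambda t}$. Its partners occupy $0<\eta<\ell$. Translations of $\tau$ are dilations of $\eta$, so $\omega_0$ is the thermofield double at temperature $\lambda/2\pi$. Consider any state with $\Pi\leq p$. By \eqref{decouple}, all the late pairs are jointly in this thermofield double, and uncorrelated with the commutant of $\Amax$, up to an error $14(p/\lambda)e^{-\lambda t}$. The short-distance condition from which Ref.~\cite{FH} derives the Hawking effect is here a consequence of positivity.

\item \emph{Other models.} Results~1 and~2 use no field equation. They apply in any dimension whenever the end of null infinity is described by Assumptions~\ref{a1} and~\ref{a2}.
\end{itemize}

\section{Does the Right Boundary Contain the Infalling State?}
\label{sec:exact}

\subsection{An Exact Quantization}

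We quantize both chiralities on their full Kruskal lines, the auxiliary flat background used in \cite{KRV}. The primordial mass stays fixed at zero. Thus $\mathcal H=\mathcal F_L\otimes\mathcal F_R$. Each factor carries a translation generator $P\geq0$ with kernel $\mathbb C\Omega$, and unitaries $V(s)$ that implement $y\to e^{\lambda s}y$. They satisfy $V(s)\Omega=\Omega$ and $V(s)PV(-s)=e^{\lambda s}P$. The corner charges are given by
\begin{equation}
P_L=P\otimes1,\qquad \Pi=\lambda^{-1}P\otimes P,\qquad U(s)=V(s)\otimes V(-s).
\end{equation}

Following \eqref{uH}, let $\Theta(u)$ be the projection onto $P_L<\lambda e^{-\lambda u}$. Let $\Arad(u)$ be generated by the operators $\Theta(u')(1\otimes w_0(g))$ with $u'\leq u$ and $g$ supported in $y^-<y^-(u')$. These are the right-movers that escape before $u$. Assumptions~\ref{a1} and~\ref{a2} follow directly from the relations above. The horizon sector is $\Omega^\perp\otimes\mathcal F_R$. The mass is unbounded below, as Result~2 requires of any quantization with a sharp horizon.

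An $n$-particle wave function in $\mathcal F_L$ is square integrable for $\prod_idk_i/k_i$. Change variables to the total momentum $\sum_ik_i=\lambda e^{-\lambda x}$ and the fractions $k_i/\sum_jk_j$. The measure factorizes, and dilations act only on $x$. Hence
\begin{equation}
\Omega^\perp=L^2(\R,dx)\otimes\mathcal N .
\end{equation}
The first factor is the collective mode of the infalling matter. The space $\mathcal N$ records the particle number and the momentum fractions. Its one-particle subspace is one dimensional.

Define a unitary on $L^2(\R)\otimes\mathcal N\otimes\mathcal F_R$ by
\begin{equation}
(D\psi)(x)=\big(1\otimes V(-x)\big)\psi(x).
\end{equation}
Let $\mathcal R_0$ be the algebra of the half-line $(-\infty,-1/\lambda)$ on $\mathcal F_R$. For comparison with \cite{CPST}, let $\mathcal A_\tau$ be generated by $H$ and the radiation smeared with fixed functions of the physical time $\tau$.

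\textbf{Result 5 (the boundary algebras):} On the horizon sector, for every $u$,
\begin{align}
D^*\mathcal A_\tau D&\cong\mathcal R_0\rtimes\R&&\text{(type $\mathrm{II}_\infty$)},\label{two}\\
D^*\Agrav(u)D&=B(L^2(\R))\vt1_{\mathcal N}\vt\mathcal R_0&&\text{(type $\mathrm{III}_1$)},\label{three}\\
\Amax(u)&=B(L^2(\R))\vt1_{\mathcal N}\vt B(\mathcal F_R)&&\text{(type $\mathrm I_\infty$)},\label{one}
\end{align}
and $\mathcal A_\tau\subset\Agrav(u)$. Moreover, for every left-moving operator $A_L\in B(L^2(\R))\otimes1_{\mathcal N}$ there is an $A_R\in\Agrav(u)$ with
\begin{equation}
A_R(\chi\otimes\Omega)=(A_L\chi)\otimes\Omega\qquad\text{for all }\chi\in\Omega^\perp .
\label{recon}
\end{equation}

\begin{proof}
Direct substitution gives
\begin{align}
(D^*U(s)D\psi)(x)&=V(x)V(-s)V(s-x)\psi(x-s)=\psi(x-s),\\
(D^*\Pi D\psi)(x)&=e^{-\lambda x}V(x)PV(-x)\psi(x)=P\psi(x).
\label{PiD}
\end{align}
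So conjugation by $D$ produces the factorization of Result~1, with $\mathcal K=\mathcal N\otimes\mathcal F_R$. A generator of $\Arad$ becomes the function
\begin{equation}
X(x)=1_{x>u'}\,V(x)w_0(g)V(-x).
\end{equation}
For $x>u'$ this is a Weyl operator supported in $y<-\lambda^{-1}e^{\lambda(x-u')}$, so it lies in $\mathcal R_0$. Conversely, every Weyl operator compactly supported in $y<-1/\lambda$ is such a value $X(x)$. By strong continuity in $x$, it is a limit of the averages \eqref{slice}. Thus $\mathcal R=1_{\mathcal N}\otimes\mathcal R_0$, and Result~1 gives \eqref{three}.

In this frame $\eta=y+1/\lambda$, and \eqref{PiD} verifies Assumption~\ref{a3}. Translates of $\mathcal R_0$ generate $B(\mathcal F_R)$. This proves \eqref{one} for $D^*\Amax(u)D$. Since $D$ belongs to the right-hand side of \eqref{one}, the conjugation can be dropped.

By \eqref{eta}, a fixed physical time corresponds to $\eta=-\lambda^{-1}e^{-\lambda\tau}e^{\lambda x}$. The radiative generators of $\mathcal A_\tau$ therefore become the functions $x\mapsto\alpha_x(A)$ with $A\in\mathcal R_0$, where $\alpha_x$ dilates $\eta$ by $e^{\lambda x}$. They belong to \eqref{three}. Together with the shifts they are, by definition, the generators of the crossed product of $\mathcal R_0$ by its dilations. The dilations are the modular group, and the modular crossed product of a type $\mathrm{III}_1$ factor is a type $\mathrm{II}_\infty$ factor \cite{Takesaki}. This proves \eqref{two}.

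Finally, take $A_R=D(A_L\otimes1)D^*$. Since $V(x)\Omega=\Omega$, the unitary $D$ fixes every vector $\chi\otimes\Omega$. This gives \eqref{recon}.
\end{proof}

Assumption~\ref{a4} also holds here, with $\mathcal D$ the domain of $\Pi$. Indeed, the usual Fock space estimate bounds the annihilation part of $J(g)$ on $\psi$ by a constant times $\|g\|_2\|\Pi^{1/2}\psi\|$. This gives continuity, and it shows that the mean current is square integrable.

The vectors $\chi\otimes\Omega$ describe collapse with an exactly thermal outgoing flux. On $\Amax(u)$ they have the density matrix $\mathrm{Tr}_{\mathcal N}|\chi\rangle\langle\chi|\otimes|\Omega\rangle\langle\Omega|$. The height of the flat Page curve is therefore the entanglement entropy between the collective mode and $\mathcal N$. The Hawking pairs contribute nothing. For a single infalling quantum the entropy is zero, and the whole wave function is recovered. By \eqref{one}, the commutant of the asymptotic data is exactly $B(\mathcal N)$.

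Equation \eqref{recon} reconstructs noncommuting left-moving operators at the right boundary. The argument against islands in \cite{DKP} forbids this when the right algebra commutes with all left-movers. That hypothesis fails here already for $\Arad$, which contains the functions of $P_L$. This gives an explicit way for the two radiative algebras to fail to commute, without any topology change. It does not produce an island: on $\Arad$, the state $\chi\otimes\Omega$ depends only on the probability distribution of $u_H$.

\subsection{Recovery of the Full State from One Corner}

The rest of the infalling state enters through the $o(1)$ term of the dilaton, since $\partial^2\Phi/\partial(y^+)^2=-T_+$. Fix any $L$, however large. Let $\mathcal T_L$ be generated by $T_+$ smeared with test functions supported in $y^+>L$. Let $\mathcal S_L$ be generated by the left-moving Weyl operators in the same region.

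Two facts about the Virasoro algebra at central charge one are needed. First, $\mathcal F_L=\bigoplus_{n\geq0}\mathcal F_n$, where $\mathcal F_n$ is the irreducible module of lowest weight $n^2$ \cite{KR}. The smeared stress tensor on the compactified line therefore generates $\mathcal V=\bigoplus_nB(\mathcal F_n)$. Second, this net is strongly additive: removing a point from an interval does not change its algebra \cite{Xu}. Bounded intervals of the line thus suffice to generate $\mathcal V$.

\textbf{Result 6 (one corner determines both chiralities):} On all of $\mathcal H$, for every $u$ and $L$,
\begin{equation}
\Amax(u)\vee\mathcal T_L=\mathcal V\vt B(\mathcal F_R),\qquad
\Amax(u)\vee\mathcal S_L=B(\mathcal H).
\end{equation}

\begin{proof}
By Result~1, $\Amax(u)$ contains every $\Theta(u')$, and hence the translations $e^{iaP_L}$. Every bounded interval is a translate of one in $y^+>L$. The two algebras therefore contain $\mathcal V\otimes1$ and $B(\mathcal F_L)\otimes1$, respectively.

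By \eqref{one}, both also contain $(1-|\Omega\rangle\langle\Omega|)\otimes B(\mathcal F_R)$. Choose a unit vector $\chi\in\mathcal F_0$ orthogonal to $\Omega$. Conjugating with $|\Omega\rangle\langle\chi|\in\mathcal V$ gives $|\Omega\rangle\langle\Omega|\otimes B(\mathcal F_R)$, so both algebras contain $1\otimes B(\mathcal F_R)$. This proves the second equation and one inclusion in the first. For the other inclusion, translations and dilations of $\mathcal F_L$ belong to $\mathcal V$. Hence all the generators belong to $\mathcal V\vt B(\mathcal F_R)$.
\end{proof}

With the dilaton tail alone, the only missing information is the coherence between different sectors $\mathcal F_n$.

\section{Conclusion}
\label{sec:concl}

We have proved HoI for the CGHS model without assuming that the black hole disappears. Two assumptions on the radiation and the mass fix the form of the corner algebra. If the mass is bounded below, the boundary is complete. If a sharp horizon forms, its time is conjugate to the mass, and the pair generates a type I factor at the corner. The radiation dressed to the horizon generates the rest.

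This changes the account of what the right boundary can learn. In \cite{DKP} it holds one classical variable of the infalling matter, and a horizon hides the Hawking partners. We find a full quantum mode of the infalling matter. In the gauge of \cite{DKP}, the complete asymptotic dilaton also supplies the partners. In the exact quantization, the information absent from the strict boundary is $B(\mathcal N)$, and it is restored by fields at arbitrarily large finite radius. This completes the chain \eqref{chain}.

The exact quantization is a reduced phase space theory. It omits the backreaction of the trace anomaly, and its fields continue past the classical singularity on the fiducial plane. We have also worked only with segments that reach the past corner, so the finite-cut statements of \cite{DKP} are not revisited. It remains to be seen whether Assumptions~\ref{a1} and~\ref{a2} hold in models where backreaction makes the end of null infinity depend on the outgoing radiation itself.

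\appendix
\section{Proof of the Decoupling Estimate}

We prove Result~4(b). The expansion in Step~4 adapts a method developed for free fields in Fock space \cite{BP,Bostelmann}. Here no Fock structure is given, so Steps~1--3 derive what is needed from positivity. Write $S(s)=e^{is\Pi}$. Since $\mathcal D$ is invariant, Assumption~\ref{a4} carries over to the extended field. For the same reason $\mathcal D$ is a core for $\Pi$. It is therefore dense in $\mathcal Q$, the domain of $\Pi^{1/2}$ with its graph norm.

\emph{Step 1: an energy bound.} The Weyl relations and covariance give
\begin{equation}
w(g)^*S(s)w(g)=e^{i\sigma(g,g_s)/2}\,w(g_s-g)\,S(s).
\end{equation}
Here $\sigma(g,g_s)=s\|g'\|_2^2+O(s^2)$. For $\psi\in\mathcal D$ we have $(w(h)-1)\psi=i\int_0^1dt\,w(th)J(h)\psi$. It follows that $w(h)\to1$ strongly as $h\to0$, and that $s^{-1}(w(g_s-g)-1)\psi\to-iJ(g')\psi$. We may thus differentiate at $s=0$. The vector $w(g)\psi$ lies in the domain of $\Pi$, and
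\begin{equation}
w(g)^*\Pi w(g)\psi=\big(\Pi-J(g')+\tfrac12\|g'\|_2^2\big)\psi .
\label{shiftPi}
\end{equation}
Replace $g$ by $tg$ and take the expectation value. The resulting quadratic in $t$ is non-negative, so for $h=g'$
\begin{equation}
|\langle\psi,J(h)\psi\rangle|\leq\sqrt2\,\|h\|_2\,\|\psi\|\,\|\Pi^{1/2}\psi\| .
\label{bound}
\end{equation}

For a general test function $h$, apply this to $h-n^{-1}\sum_{m=1}^nh_{-mr}$. That function has zero integral, so it is the derivative of a test function. For large $r$ its squared norm is $(1+1/n)\|h\|_2^2$. Let $r\to\infty$, using the decay in Assumption~\ref{a4}, and then let $n\to\infty$. This proves \eqref{bound} for all $h$. Equations \eqref{shiftPi} and \eqref{bound} also give $\|\Pi^{1/2}w(g)\psi\|\leq\|\Pi^{1/2}\psi\|+\|g'\|_2\|\psi\|/\sqrt2$. Hence $w(g)$ is bounded on $\mathcal Q$.

\emph{Step 2: the current as a form.} By \eqref{bound} and polarization, $\langle\varphi,J(h)\psi\rangle$ extends to a bounded form $j(h)[\varphi,\psi]$ on $\mathcal Q$. We extend it continuously and complex linearly to $h\in L^2(\R)$. For a real test function $g$,
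\begin{align}
j(h)[\varphi,w(g)\psi]&=j(h)[w(g)^*\varphi,\psi]+\sigma(g,h)\langle\varphi,w(g)\psi\rangle,\label{shiftJ}\\
\langle\varphi,w(tg)\psi\rangle&=\langle\varphi,\psi\rangle+i\int_0^tdr\,j(g)[\varphi,w(rg)\psi],\label{integral}
\end{align}
where now $\sigma(g,h)=-\int g'h$. For $\varphi,\psi\in\mathcal D$ and a test function $h$, these follow from the Weyl relations and Stone's theorem. They extend by continuity.

For fixed $\varphi,\psi\in\mathcal Q$ there is a $\rho\in L^2$ with $j(h)[\varphi,\psi]=\int dk\,\hat h\rho$. Covariance reads
\begin{equation}
\int dk\,e^{iks}\hat h(k)\rho(k)=j(h)[S(-s)\varphi,S(-s)\psi].
\end{equation}
Taking the Fourier transform in $s$ shows that $\rho$ is supported in the closure of $\mathrm{sp}\,\varphi-\mathrm{sp}\,\psi$, where $\mathrm{sp}$ is the spectral support for $\Pi$.

Split $g=g^++g^-$ into its parts with $k>0$ and $k<0$, which are complex conjugates. Let $a(g)$ be the bounded operator on $E_p\mathcal K$ defined by the form $j(g^-)$. If $\psi\in E_p\mathcal K$ and $E_p\varphi=0$, then $\rho$ is supported in $k\geq0$. Therefore
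\begin{equation}
j(g^-)[\varphi,\psi]=\langle\varphi,a(g)\psi\rangle
\qquad\text{for all }\varphi\in\mathcal Q,\ \psi\in E_p\mathcal K .
\label{lower}
\end{equation}
If both vectors lie in $E_p\mathcal K$, then $\rho$ is supported in $[-p,p]$. So $a(g)$ depends only on the values of $\hat g$ in $[-p,0]$, and it vanishes when $p=0$.

\emph{Step 3: normal ordering.} Let $F(t)=E_pw(tg)E_p$ on $E_p\mathcal K$, and insert $g=g^++g^-$ in \eqref{integral}. For $g^+$ use the complex conjugate of \eqref{lower}. For $g^-$ use \eqref{shiftJ} and then \eqref{lower}. Since $\sigma(g,g^-)=i\|g\|_*^2$, we obtain the integrated form of
\begin{equation}
F'(t)=i\,a(g)^*F(t)+i\,F(t)\,a(g)-t\|g\|_*^2F(t),\qquad F(0)=1 .
\end{equation}
The coefficients are bounded, so the solution is unique. At $t=1$ it is
\begin{equation}
E_pw(g)E_p=e^{-\|g\|_*^2/2}\,e^{ia(g)^*}e^{ia(g)} .
\label{normal}
\end{equation}

\emph{Step 4: expansion on an interval.} Let $g$ be supported in $(-\ell,\ell)$, with moments $m_n(g)=\int d\eta\,\eta^ng$. Expanding $\hat g$ on $[-p,0]$ gives $a(g)=\sum_nm_n(g)a_n/n!$. Here $a_n$ is the operator of the form $j(e_n)$, where $\hat e_n=(ik)^n1_{[-p,0]}$. Applying \eqref{bound} to real and imaginary parts gives
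\begin{equation}
\|a_n\|\leq2\sqrt p\,\|e_n\|_2\leq\sqrt{2/\pi}\;p^{n+1}.
\end{equation}
Let $h_n=\eta^{n+1}/(n+1)$ on $[-\ell,\ell]$. Extend it to $[-2\ell,2\ell]$ by reflection about $\pm\ell$, and by zero beyond. Then $m_n(g)=\sigma(g,h_n)$, and
\begin{equation}
\|h_n\|_*^2\leq\tfrac12\|h_n\|_2\|h_n'\|_2
=\frac{2\ell^{2n+2}}{(n+1)\sqrt{(2n+1)(2n+3)}}
\leq\frac2{\sqrt3}\,\frac{\ell^{2n+2}}{(n+1)^2}.
\end{equation}
Since $4/(\pi\sqrt3)<1$, these bounds imply
\begin{equation}
\sum_n\frac{\|a_n\|\,\|h_n\|_*}{n!}\leq z,\qquad z=e^{p\ell}-1 .
\label{z}
\end{equation}

Let $J_0$ be the current on Fock space. For $\mathbf n=(n_1,\dots,n_k)$ define a normal functional on $B(\mathcal F)$ by
\begin{equation}
\theta_{\mathbf n}(A)=\big\langle\Omega,[J_0(h_{n_1}),[\cdots[J_0(h_{n_k}),A]\cdots]]\,\Omega\big\rangle .
\end{equation}
The commutators are understood as $2^k$ terms in which the currents act on the two vacua. A product of $r$ currents applied to $\Omega$ has norm at most $2^r\sqrt{r!}\prod\|h\|_*$. Also $[J_0(h),w_0(g)]=\sigma(g,h)w_0(g)$. Therefore
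\begin{equation}
\|\theta_{\mathbf n}\|\leq4^k\sqrt{k!}\prod_i\|h_{n_i}\|_*,\qquad
\theta_{\mathbf n}(w_0(g))=e^{-\|g\|_*^2/2}\prod_im_{n_i}(g).
\label{theta}
\end{equation}

The assignment $\pi(w_0(g))=w(g)$ extends to an isomorphism of the Weyl $C^*$-algebras of the interval, because $\sigma$ is nondegenerate there \cite{Slawny}. Expanding the exponentials in \eqref{normal} shows that, for $A=w_0(g)$,
\begin{equation}
E_p\pi(A)E_p=\omega_0(A)E_p+\sum_{k\geq1}\sum_{n_1,\dots,n_k}\theta_{\mathbf n}(A)B_{\mathbf n},
\label{expand}
\end{equation}
where
\begin{equation}
B_{\mathbf n}=\frac{i^k}{n_1!\cdots n_k!}\sum_{r=0}^k\frac{a_{n_1}^*\cdots a_{n_r}^*\,a_{n_{r+1}}\cdots a_{n_k}}{r!\,(k-r)!}.
\end{equation}
By \eqref{z} and \eqref{theta},
\begin{equation}
\sum_{\mathbf n}\|\theta_{\mathbf n}\|\,\|B_{\mathbf n}\|\leq\varepsilon,\qquad
\varepsilon=\sum_{k\geq1}\frac{(8z)^k}{\sqrt{k!}} .
\label{eps}
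\end{equation}
This is finite for all $p$ and $\ell$, so the right-hand side of \eqref{expand} is a normal function of $A$. The vectors of $\bigcup_pE_p\mathcal K$ thus define normal functionals on the Fock algebra of the interval. They are dense, so $\pi$ extends to a normal representation of that algebra onto $\mathcal M(\ell)$. It is faithful because the Fock algebra is a factor. Equation \eqref{expand} now holds on the whole algebra, which we identify with $\mathcal M(\ell)$.

\emph{Step 5: decoupling.} Each $Y_i\in\mathcal B'$ commutes with $E_p$. Hence
\begin{equation}
E_p\Big(X-\sum_i\omega_0(A_i)Y_i\Big)E_p=\sum_{\mathbf n}B_{\mathbf n}\sum_i\theta_{\mathbf n}(A_i)Y_i .
\end{equation}
The inner sum has norm at most $\|\theta_{\mathbf n}\|\,\|\sum_iA_i\otimes Y_i\|$, with the spatial tensor norm. Multiplication is injective on the algebraic tensor product of a factor with its commutant, and the spatial norm is the smallest $C^*$-norm on that product \cite{TakBook}. So $\|\sum_iA_i\otimes Y_i\|\leq\|X\|$, and the left-hand side has norm at most $\varepsilon\|X\|$. For $p\ell\leq1/20$ we have $8z\leq8.21\,p\ell\leq0.411$. Then $\varepsilon\leq8z/(1-8z)\leq14\,p\ell$, which proves \eqref{decouple}.

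For optimality, work in Fock space and take $X=w_0(g)$, with $g(\eta)=\gamma(\eta/\ell)$ and $\int\gamma\neq0$. The one-particle part of $E_p(X-\omega_0(X))\Omega$ has norm
\begin{equation}
e^{-\|\gamma\|_*^2/2}\Big(\int_0^{p\ell}\frac{dk}{2\pi}\,k\,|\hat\gamma(k)|^2\Big)^{1/2}.
\end{equation}
As $p\ell\to0$, this is asymptotic to a nonzero constant times $p\ell$. \qed

\end{document}
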